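\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\into}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Lc}{L^{p^*}(\Omega)}
\newcommand{\WH}{W^{1,\mathcal{H}}_0(\Omega)}

\title[A short multiplicity proof for critical double phase problems]
{A short multiplicity proof for a class of critical double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Farkas, Fiscella and Winkert: if
$1<\vartheta<p<q<N$, $q<p^*$ and $0\le\mu\in L^\infty(\Omega)$, then the
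Dirichlet problem for
\[
-\dv\big(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\big)
=\lambda|u|^{\vartheta-2}u+|u|^{p^*-2}u
\]
on a bounded Lipschitz domain $\Omega\subset\R^N$ has infinitely many weak
solutions of negative energy for all small $\lambda>0$. We freeze the
right-hand side, solve, and repeat. This iteration lowers the energy and keeps
its orbits below one function in $\Lc$, so compactness comes from dominated
convergence. The Borsuk-Ulam theorem selects the starting points. The proof
needs no truncation, Palais-Smale condition, deformation lemma, genus theory
or regularity estimate.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Garc\'{\i}a Azorero-Peral Alonso \cite{GP} from 1991 says that
the problem
\begin{equation}\label{plaplace}
-\dv\big(|\nabla u|^{p-2}\nabla u\big)=\lambda|u|^{\vartheta-2}u+|u|^{p^*-2}u
\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
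\end{equation}
with $1<\vartheta<p<N$ and $p^*=Np/(N-p)$, has infinitely many solutions when
$\lambda>0$ is small. The embedding of $W^{1,p}_0(\Omega)$ into $\Lc$ is not
compact, and their way around this has become standard: prove the Palais-Smale
condition at negative levels, truncate the energy, and run a minimax argument
based on the genus.

Farkas-Fiscella-Winkert \cite{FFW} extended this theorem to the double phase
operator, whose energy goes back to Zhikov \cite{Zh}. For a bounded Lipschitz
domain $\Omega\subset\R^N$, $N\ge2$, their problem is
\begin{equation}\label{problem}
\begin{aligned}
-\dv\big(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\big)
&=\lambda|u|^{\vartheta-2}u+|u|^{p^*-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
under the hypotheses
\begin{equation}\label{assumptions}
1<\vartheta<p<q<N,\qquad q<p^*,\qquad 0\le\mu\in L^\infty(\Omega).
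\end{equation}
Solutions are sought in the Musielak-Orlicz Sobolev space $\WH$, and their
energy is
\[
J_\lambda(u)=\into\Big(\frac1p|\nabla u|^p+\frac{\mu(x)}q|\nabla u|^q
-\frac\lambda\vartheta|u|^\vartheta-\frac1{p^*}|u|^{p^*}\Big)\dx.
\]
The purpose of this note is to give a simpler proof of their result
\cite[Theorem 1.1]{FFW}, which is the following.

\begin{theorem}\label{main}
Assume \eqref{assumptions}. There is $\lambda^*>0$ such that, for every
$\lambda\in(0,\lambda^*)$, problem \eqref{problem} has infinitely many weak
solutions $u$ with $J_\lambda(u)<0$.
\end{theorem}

The proof gives the explicit threshold \eqref{threshold}, which depends on
neither $q$ nor $\mu$, and solutions whose energies increase strictly to zero.
It is built on the map $T$ which sends $u$ to the solution of \eqref{problem}
with the right-hand side frozen at $u$. This map is odd, preserves order and
lowers the energy (Lemma \ref{lemT}). For small $\lambda$ it leaves invariant
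a set $\{|u|\le w\}$ with $w\in\Lc$, on which the critical exponent is
harmless by dominated convergence (Lemma \ref{lemB}). Given $c<0$, the
Borsuk-Ulam theorem then yields an orbit of $T$ whose energy stays in $[c,0)$,
and this orbit accumulates at a solution. Apart from the Borsuk-Ulam theorem,
only textbook facts on Lebesgue and Sobolev spaces and convex functionals are
used.

We know of three earlier routes to results of this kind. The first is the
scheme of \cite{GP}, which is followed in \cite{FFW}. There the Palais-Smale
condition is derived from the almost everywhere convergence of gradients and
the Br\'ezis-Lieb lemma, and the deformation lemma and the genus are applied
to a truncated functional. The scheme is also used for related double phase
problems by Ha-Ho \cite{HH} and, recently, by Arora-Gupta-Winkert \cite{AGW}.

The second route is due to Wang \cite{Wa}. One cuts off the nonlinearity,
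applies a critical point theorem of the type of Clark \cite{Cl}, and removes
the cut-off by an $L^\infty$ estimate. Ho-Winkert \cite{HW} carried this out
for double phase operators with $\mu$ Lipschitz and $q/p<1+1/N$. Under these
stronger hypotheses they obtain small solutions for every $\lambda>0$, which
we do not claim. Their argument relies on the theorem of Kajikiya \cite{Ka},
hence again on deformations and the genus, and on the a priori bounds of
\cite{HW2}.

The third route is the closest to ours. For the Laplacian, Kuhestani-Moameni
\cite{KM} obtain compactness from a ball of $W^{2,N}(\Omega)$ which is
invariant under the solution operator, and apply nonsmooth minimax theory on
this ball. They need second order elliptic estimates, which are not available
under \eqref{assumptions}. Our invariant set comes from the Sobolev inequality
and comparison alone.

Finally, we indicate the origin of our ingredients. The descent property of
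$T$ is the principle behind the algorithm for differences of convex functions,
see Pham Dinh-Le Thi \cite{PL}. For the $p$-Laplacian, Bartsch-Liu \cite{BL}
used such a map to construct descending flows. Coffman \cite{Co1,Co2} used an
iteration in place of a flow in the minimax theory of Hammerstein equations,
and Rudyak-Schlenk \cite{RS} developed Lusternik-Schnirelmann theory for maps
with a Lyapunov function. Monotone iteration in order intervals is classical,
see Amann \cite{Am} and, for positive solutions of concave-convex problems,
Ambrosetti-Br\'ezis-Cerami \cite{ABC}. The use of small spheres of negative
energy comes from Clark \cite{Cl}, and Bartsch-Willem \cite{BW} pair them with
subspaces of finite codimension, as we do. Our contribution is to combine
these ideas so that neither a compactness analysis of Palais-Smale sequences
nor an abstract critical point theorem is needed.

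\section{Preliminaries}

Throughout we assume \eqref{assumptions}, and inequalities between functions
are meant almost everywhere. We write $\|\cdot\|_r$ for the norm of
$L^r(\Omega)$, set $\|g\|_{q,\mu}^q=\into\mu|g|^q\dx$, and let $S>0$ be the
best constant in the Sobolev inequality
\begin{equation}\label{sobolev}
S\|u\|_{p^*}^p\le\|\nabla u\|_p^p\qquad\text{for }u\in W^{1,p}_0(\Omega).
\end{equation}

Let $\mathcal H(x,t)=t^p+\mu(x)t^q$ and
$\|g\|_{\mathcal H}=\inf\{\tau>0:\into\mathcal H(x,|g|/\tau)\dx\le1\}$. The
space $X:=\WH\subset W^{1,p}_0(\Omega)$ is the completion of
$C_0^\infty(\Omega)$ with respect to
$\|u\|_{\mathcal H}+\|\nabla u\|_{\mathcal H}$. Directly from the definition,
\[
\max\{\|g\|_p,\|g\|_{q,\mu}\}\le\|g\|_{\mathcal H}\le\|g\|_p+\|g\|_{q,\mu}.
\]
Since $\mu$ is bounded and $q<p^*$, it follows from \eqref{sobolev} that
\[
\|u\|:=\|\nabla u\|_p+\|\nabla u\|_{q,\mu}
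\]
is an equivalent norm on $X$. The functional
\[
\Phi(u):=\frac1p\|\nabla u\|_p^p+\frac1q\|\nabla u\|_{q,\mu}^q
\]
is even, strictly convex and of class $C^1$ on $X$, and
$\Phi(u)/\|u\|\to\infty$ as $\|u\|\to\infty$. The next facts are standard,
compare Crespo-Blanco-Gasi\'nski-Harjulehto-Winkert \cite{CGHW}. We include
their short proofs.

\begin{proposition}\label{space}
The space $X$ has the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] It is reflexive, and it embeds continuously into $\Lc$
and compactly into $L^1(\Omega)$.
\item[\textnormal{(ii)}] If $u_n\weak u$ in $X$ and
$\limsup_n\Phi(u_n)\le\Phi(u)$, then $u_n\to u$ in $X$.
\item[\textnormal{(iii)}] If $u\in X$, then $u^+=\max\{u,0\}\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map $u\mapsto(\nabla u,\nabla u)$ identifies $X$ with a closed
subspace of the reflexive space
$L^p(\Omega;\R^N)\times L^q(\Omega,\mu\dx;\R^N)$. The embeddings are those of
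$W^{1,p}_0(\Omega)$.

(ii) Both terms of $\Phi$ are weakly lower semicontinuous, so the hypothesis
forces $\|\nabla u_n\|_p\to\|\nabla u\|_p$ and
$\|\nabla u_n\|_{q,\mu}\to\|\nabla u\|_{q,\mu}$. The two Lebesgue spaces above
are uniformly convex, so in each of them weak convergence and convergence of
norms imply strong convergence, see Br\'ezis \cite[Proposition 3.32]{Br}.

(iii) Let $C_0^\infty(\Omega)\ni\varphi_n\to u$ in $X$. The functions
$\varphi_n^+\in W^{1,q}_0(\Omega)\subset X$ are bounded in $X$ and converge to
$u^+$ in $L^1(\Omega)$. By reflexivity, $u^+\in X$.
\end{proof}

Our only topological tool is the Borsuk-Ulam theorem \cite{Bo}.

\begin{proposition}\label{borsuk}
Let $\Sigma$ be a sphere centered at the origin in a real normed space of
dimension $n+1$. Then every odd continuous map $\Sigma\to\R^n$ has a zero.
\end{proposition}

\section{Proof of the main result}

For $\lambda>0$ put
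\[
f(t)=\lambda|t|^{\vartheta-2}t+|t|^{p^*-2}t,\qquad
F(t)=\frac\lambda\vartheta|t|^\vartheta+\frac1{p^*}|t|^{p^*},
\]
so that $J_\lambda(u)=\Phi(u)-\into F(u)\dx$. The function $f=F'$ is odd,
continuous and increasing, and $J_\lambda$ is continuous on $X$. For
$u\in\Lc$ we have $f(u)\in L^{(p^*)'}(\Omega)$, and the functional
\[
E_u(v):=\Phi(v)-\into f(u)v\dx,\qquad v\in X,
\]
is continuous, strictly convex and coercive. Hence it has exactly one
minimizer, which we call $Tu$. With
$a(x,\xi)=|\xi|^{p-2}\xi+\mu(x)|\xi|^{q-2}\xi$, it satisfies
\begin{equation}\label{euler}
\into a(x,\nabla Tu)\cdot\nabla\varphi\dx=\into f(u)\varphi\dx
\qquad\text{for all }\varphi\in X.
\end{equation}
In particular, every fixed point of $T$ is a weak solution of \eqref{problem}.

\begin{lemma}\label{lemT}
For every $\lambda>0$, the map $T\colon\Lc\to X$ has the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] It is odd and continuous.
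\item[\textnormal{(ii)}] If $u_1\le u_2$, then $Tu_1\le Tu_2$.
\item[\textnormal{(iii)}] If $u\in X$, then $J_\lambda(Tu)\le J_\lambda(u)$,
with equality only if $Tu=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Oddness follows from $E_{-u}(-v)=E_u(v)$. Let $u_n\to u$ in $\Lc$ and
$v_n=Tu_n$. As $|f(t)|\le C(1+|t|^{p^*-1})$, we have $f(u_n)\to f(u)$ in
$L^{(p^*)'}(\Omega)$. The minimality of $v_n$ means that
\begin{equation}\label{minimal}
\Phi(v_n)\le\Phi(z)+\into f(u_n)(v_n-z)\dx\qquad\text{for all }z\in X.
\end{equation}
Taking $z=0$ gives $\Phi(v_n)\le C\|v_n\|$, so $\{v_n\}$ is bounded and, along
a subsequence, $v_n\weak v$ in $X$. Taking $z=v$ gives
$\limsup_n\Phi(v_n)\le\Phi(v)$, so $v_n\to v$ in $X$ by Proposition
\ref{space}(ii). In the limit, \eqref{minimal} becomes $E_u(v)\le E_u(z)$ for
all $z$, that is, $v=Tu$. As this applies to every subsequence,
$Tu_n\to Tu$.

(ii) Let $v_i=Tu_i$. By Proposition \ref{space}(iii) we may use
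$\varphi=(v_1-v_2)^+$ in \eqref{euler}, and subtraction gives
\[
\int_{\{v_1>v_2\}}\big(a(x,\nabla v_1)-a(x,\nabla v_2)\big)\cdot
\nabla(v_1-v_2)\dx=\into\big(f(u_1)-f(u_2)\big)\varphi\dx\le0.
\]
Since $a(x,\cdot)$ is the gradient of a strictly convex function, the
integrand on the left is positive wherever $\nabla v_1\ne\nabla v_2$. Thus
$\nabla\varphi=0$, and so $\varphi=0$.

(iii) By convexity, $F(Tu)\ge F(u)+f(u)(Tu-u)$. Therefore
\[
J_\lambda(Tu)-J_\lambda(u)\le E_u(Tu)-E_u(u),
\]
and the right-hand side is negative unless $u$ is the minimizer $Tu$.
\end{proof}

We now fix the constants
\begin{equation}\label{threshold}
\rho:=\Big(\frac S2\Big)^{\frac1{p^*-p}},\qquad
\lambda^*:=\Big(\rho\,|\Omega|^{-\frac1{p^*}}\Big)^{p^*-\vartheta}.
\end{equation}
The next lemma deals with the critical exponent. It is the only place where
$\lambda$ has to be small.

\begin{lemma}\label{lemB}
Let $\lambda\in(0,\lambda^*)$. There are a number $\eps>0$ and a function
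$w\in\Lc$ with $w\ge\eps$ such that the set
\[
B:=\{u\in X:\ |u|\le w,\ J_\lambda(u)<0\}
\]
satisfies $T(B)\subset B$ and is relatively compact in $\Lc$.
\end{lemma}

\begin{proof}
Let $\|u\|_{p^*}\le\rho$ and $v=Tu$. By \eqref{sobolev}, \eqref{euler} with
$\varphi=v$, H\"older's inequality and \eqref{threshold},
\begin{align*}
S\|v\|_{p^*}^p\le\into f(u)v\dx
&\le\Big(\lambda|\Omega|^{\frac{p^*-\vartheta}{p^*}}\rho^{\vartheta-1}
+\rho^{p^*-1}\Big)\|v\|_{p^*}\\
&=\frac12\Big(\frac\lambda{\lambda^*}+1\Big)S\rho^{p-1}\|v\|_{p^*}.
\end{align*}
Thus $\|Tu\|_{p^*}\le\kappa\rho$, where
$\kappa^{p-1}=\frac12(\lambda/\lambda^*+1)<1$. With
$\eps=(1-\kappa)\rho|\Omega|^{-1/p^*}$, the map $u\mapsto\eps+Tu$ therefore
sends the ball $\{\|u\|_{p^*}\le\rho\}$ into itself. Hence the sequence
\[
w_0=0,\qquad w_{k+1}=\eps+Tw_k
\]
stays in this ball. It is nondecreasing by Lemma \ref{lemT}(ii), because
$w_1=\eps\ge w_0$. By monotone convergence it tends in $\Lc$ to some
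$w\ge\eps$, and $w=\eps+Tw$ since $T$ is continuous.

If $|u|\le w$, then $-Tw=T(-w)\le Tu\le Tw$, and so $|Tu|\le Tw\le w$.
Together with Lemma \ref{lemT}(iii), this gives $T(B)\subset B$.

For $u\in B$ we have $\Phi(u)<\into F(u)\dx\le\into F(w)\dx<\infty$, so $B$ is
bounded in $X$. By Proposition \ref{space}(i), every sequence in $B$ has a
subsequence which converges almost everywhere. Being dominated by $w$, this
subsequence converges in $\Lc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda\in(0,\lambda^*)$, let $\eps$ and $B$ be as in Lemma \ref{lemB},
and fix $c<0$. We shall find a fixed point $u$ of $T$ with
$c\le J_\lambda(u)<0$. This proves the theorem: repeating the argument with
$J_\lambda(u)/2$ in place of $c$, and so on, we get weak solutions whose
energies are negative and increase strictly to zero.

\smallskip
\noindent\textbf{Step 1:} \emph{There are $n\in\N$ and a continuous linear map
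$L\colon\Lc\to\R^n$ such that}
\begin{equation}\label{kernel}
u\in B\ \text{ and }\ Lu=0\quad\Longrightarrow\quad J_\lambda(u)>c.
\end{equation}
Let $K$ be the closure of $\{u\in B:J_\lambda(u)\le c\}$ in $\Lc$. It is
compact by Lemma \ref{lemB}, and $0\notin K$ because $\into F(u)\dx\ge-c>0$ on
$K$. So $K$ is covered by the open sets $\{\ell\ne0\}$, where $\ell$ runs
through the dual of $\Lc$. Choose $\ell_1,\dots,\ell_n$ giving a finite
subcover and put $L=(\ell_1,\dots,\ell_n)$. (If $K$ is empty, any $L$ will
do.)

\smallskip
\noindent\textbf{Step 2:} \emph{There is $u_0\in B$ with
$J_\lambda(T^ku_0)\ge c$ for all $k\in\N$.}

Take a subspace $Y\subset C_0^\infty(\Omega)$ of dimension $n+1$. All norms on
$Y$ are equivalent, so there are $C_1,C_2>0$ such that
\[
\|u\|_\infty\le C_1\|u\|,\qquad J_\lambda(u)\le\|u\|^p-C_2\|u\|^\vartheta
\qquad\text{for }u\in Y,\ \|u\|\le1.
\]
Since $w\ge\eps$ and $\vartheta<p$, the sphere $\Sigma=\{u\in Y:\|u\|=r\}$
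lies in $B$ if $r>0$ is small. Then $T^k(\Sigma)\subset B$ for all $k$. The
map $L\circ T^k\colon\Sigma\to\R^n$ is odd and continuous, so it has a zero by
Proposition \ref{borsuk}. In view of \eqref{kernel}, the sets
\[
\Sigma_k:=\{u\in\Sigma:\ J_\lambda(T^ku)\ge c\}
\]
are nonempty. They are compact by Lemma \ref{lemT}(i), and
$\Sigma_{k+1}\subset\Sigma_k$ by Lemma \ref{lemT}(iii). Hence they have a
common point $u_0$.

\smallskip
\noindent\textbf{Step 3:} \emph{The orbit of $u_0$ accumulates at the desired
fixed point.}

The points $u_k=T^ku_0$ lie in $B$, and the nonincreasing sequence
$J_\lambda(u_k)$ has a limit $d\in[c,0)$. By Lemma \ref{lemB}, a subsequence
$u_{k_j}$ converges in $\Lc$ to some $z$. Put $u=Tz$. By Lemma \ref{lemT}(i),
\[
u_{k_j+1}\to u\quad\text{and}\quad u_{k_j+2}\to Tu\qquad\text{in }X.
\]
Consequently $J_\lambda(u)=d=J_\lambda(Tu)$, and Lemma \ref{lemT}(iii) gives
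$Tu=u$.
\end{proof}

\end{document}
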